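# Polarized Top-Quark Decay Through Next-to-Leading Power to All Orders in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive how the decay $t\to W^+X$ depends on the top spin and the $W$ helicity at small hadronic mass $\tau=m_X^2/m_t^2$, through next-to-leading power and to all orders in $\alpha_s$. Soft radiation drops out of this dependence. The five spin-dependent structure functions, so far known at NNLO, then follow at N³LO from the known unpolarized rates and hard coefficients. This fixes their singular terms and all their next-to-leading-power logarithms. It gives an N³LO slicing formula for polarized decay whose leading cutoff error is $\tau_0$ instead of $\tau_0\ln^5\tau_0$. We also relate the right-handed $W$ spectrum to the deep-inelastic structure function $F_L$, and obtain its two highest logarithms at every order, including N⁴LO.

**Introduction.** The top quark decays before it hadronizes, so its spin is passed on to its decay products. Predictions for single-top production and for spin correlations in pair production therefore need the decay of a *polarized* top quark.

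Gao, Li and Zhu computed the fully differential decay at next-to-next-to-leading order (NNLO) by slicing in $\tau$ [1], and Ref. [2] did so by subtraction. For an unpolarized top quark, the width, the $W$ helicity rates and their dependence on $\tau$ have since reached N³LO [3]. The spin-dependent structure functions are known at NLO [4] and, recently, at NNLO [5]. The three-loop form factors [6] and the two-loop amplitudes for $t\to Wbg$ [7] are also available, so the method of Ref. [1] could now be applied at N³LO. However, it keeps only the leading power (LP) in $\tau$ below the cutoff $\tau_0$. At N³LO it would neglect terms as large as $\tau_0\ln^5\tau_0$.

In this Letter we determine the spin dependence of these next-to-leading-power (NLP) terms. To our knowledge, they have not been given for polarized decay beyond NNLO, or for any $W$ helicity beyond N³LO.

We build on three earlier developments. The operator structure of inclusive heavy-to-light decays at NLP was worked out for $B$ mesons in Ref. [8]. Constraining logarithms by the cancellation of poles between momentum regions is an idea of Ref. [9]. The factorization of $F_L$ at large Bjorken variable is due to Ref. [10].

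**The formalism.** We take $m_b=0$ and an on-shell $W$ boson, and write

$$m=m_t,\quad x=\frac{m_W^2}{m^2},\quad y=1-x,\quad f=\frac{2x}{1+2x},\quad a=\frac{\alpha_s(m)}{4\pi}.$$

Let $P$ be the total hadronic momentum, so that $\tau=P^2/m^2$. We choose the 3-axis along $\vec P$ in the top rest frame and set $p^\pm=p^0\pm p^3$. A label $A=(\lambda,s)$ specifies the $W$ helicity and the top spin along this axis.

The density matrix $\rho_{AB}(\tau)\propto\sum_X\mathcal M_A\mathcal M_B^*$ is normalized so that its trace is $(1/\Gamma_t^{(0)})\,d\Gamma_t/d\tau$. It determines every distribution of the leptons from the $W$ decay. It is real by time reversal. By rotational invariance it is block diagonal in the hadronic angular momentum $h=\lambda+s$:

| $h$ | states $(\lambda,s)$ | diagonal entries | off-diagonal entry |
|---|---|---|---|
| $-3/2$ | $(-,\downarrow)$ | $t_-$ | |
| $-1/2$ | $(-,\uparrow),\ (0,\downarrow)$ | $u_-,\ u_0$ | $u_I$ |
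| $+1/2$ | $(+,\downarrow),\ (0,\uparrow)$ | $w_+,\ w_0$ | $w_I$ |
| $+3/2$ | $(+,\uparrow)$ | $t_+$ | |

The three unpolarized rates, known through N³LO [3], are

$$R_-=u_-+t_-,\qquad R_0=u_0+w_0,\qquad R_+=w_++t_+ . \tag{1}$$

The other five combinations are the spin-dependent structure functions.

We use the Laplace transform $\tilde\rho(N)=\int d\tau\,e^{-N\tau/y^2}\rho(\tau)$, with

$$L=\ln(Ne^{\gamma_E}),\qquad \ell=\ln(y^2/\tau).$$

NLP terms are of order $1/N$, and $L^k/N$ corresponds to $[\ell^k+O(\ell^{k-2})]/y^2$.

At LP, $\tilde\rho$ is a product of hard coefficients, a jet function $\tilde j$ and a soft function $\tilde s$ [11]. The LP part of $\tilde u_-$ is $f\,\Phi(N)$, where

$$\ln\Phi=-2C_FaL^2+7C_FaL-2\beta_0C_Fa^2L^3+\dots \tag{2}$$

and $\beta_0=\frac{11}{3}C_A-\frac23n_f$. The omitted terms do not affect the two highest powers of $L$ in $\Phi$ at any order.

Our derivation rests on the standard expansion in hard, collinear and soft regions, as organized by soft-collinear effective theory [8], and on the infrared finiteness of $\rho$. Unless stated otherwise, all functions are bare and all convolutions are performed in $4-2\epsilon$ dimensions. We therefore need not assume that the convolutions converge at their endpoints.

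*Factorization.* Let $\chi$ be the left-handed collinear quark field and $h_v$ the heavy-quark field. We include the $W$ polarization vector in the hard coefficients. Through relative order $\tau$, the current matches onto four classes of operators [8].

1. The leading operator is $O_0=\bar\chi h_v$. Its coefficient $H_A$ is nonzero only for $h=-1/2$.
2. The operators $O_1$, of order $\sqrt\tau$, contain one transverse derivative or one transverse collinear gluon field with momentum fraction $z$. They carry one extra unit of angular momentum. Their coefficients are therefore nonzero only for $h=+1/2$ and $h=-3/2$.
3. The operators $O_2$, of order $\tau$, contain only collinear fields and an undifferentiated $h_v$.
4. The operators $\bar\chi D_s^\mu h_v$, also of order $\tau$, contain a soft covariant derivative.

We now go through their products.

The interference of $O_0$ with $O_1$ could only connect different blocks of $\rho$. It therefore vanishes, with or without insertions of the subleading Lagrangian. The same holds for class 4 with transverse $\mu$.

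The products $O_1O_1^\dagger$ and $O_0O_2^\dagger$ are already of NLP, so they are evaluated with the LP Lagrangian. Their collinear fields form a color triplet moving in one direction. Soft gluons then decouple into the same function $\tilde s$ as at LP. The transverse-derivative operator in $O_1$ drops out because $P_\perp=0$.

The product $O_0O_0^\dagger$ receives corrections from the subleading Lagrangian, the multipole expansion and the phase space. These include all soft-quark effects. They do not act on $\lambda$, and only the chromomagnetic interaction $\bar h_v\vec\sigma\cdot\vec Bh_v$ acts on $s$. That interaction is of NLP, so it is inserted once into the LP soft function, whose Wilson lines lie in the $0$–$3$ plane. This configuration is invariant under the reflections of the 1-axis and of the 2-axis. Each component of the axial vector $\vec B$ is odd under at least one of them, so the insertion vanishes. All remaining corrections are proportional to $H_AH_B$.

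Finally, consider class 4 with longitudinal $\mu$. The equation of motion gives $k_s^+=-k_s^-$ for the residual top momentum $k_s$. At fixed $W$ mass, the longitudinal kinematics of the hard vertex then depends on two small variables: $k_s^-$ and the component $p_c^-$ of the total collinear momentum. We expand to first order in both.

- The term linear in $p_c^-$ is a derivative acting on $\bar\chi$, and belongs to class 3.
- The term linear in $k_s^-$ is fixed by the amplitude at $p_c^-=0$, where both quarks are on shell. This configuration is a boost of the Born configuration along the 3-axis. Such a boost leaves helicity amplitudes unchanged, and alters the spinor normalizations by a factor independent of $A$. The term is therefore proportional to $H_A$.

Collecting the contributions, we find

$$\tilde\rho_{AB}=H_AH_B\,F+\tilde s\,\big(H_A\Delta_B+\Delta_AH_B+\mathcal B_{AB}\big)+O(N^{-2}). \tag{3}$$

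Here and below $O(N^{-2})$ includes logarithms. The function $F=\tilde j\tilde s+O(1/N)$ contains all subleading soft functions and does not depend on $A$ or $B$.

The term $\Delta_A$ comes from $O_0O_2^\dagger$ and lies in the block $h=-1/2$. The term $\mathcal B_{AB}$ comes from $O_1O_1^\dagger$ and lies in the blocks $h=+1/2$ and $h=-3/2$. Both are of order $1/N$ and contain only hard and collinear loops. Each has at least one collinear loop, counting phase-space integrals as loops.

*Counting logarithms.* Let $\mathcal P_k$ denote any series whose $a^n$ coefficient is a polynomial in $L$ of degree at most $n-k$. Such a series starts at order $a^k$. We use the following lemma.

> Let $X$ be infrared finite and depend on $N$ only through collinear loops. If each term of $X$ has at least one collinear loop, at least $k$ hard loops and no soft loop, then $X$ is of type $\mathcal P_{k+1}$.

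To prove it, note that each collinear loop gives a factor $e^{\epsilon L}$, while hard loops are independent of $L$. After coupling renormalization, the $a^n$ coefficient is thus

$$X^{(n)}=\sum_{c=1}^{n-k}X_c(\epsilon)\,e^{c\epsilon L},$$

where the $X_c$ may have poles. This sum is annihilated by $\prod_{c=1}^{n-k}(\partial_L-c\epsilon)$. Since $X^{(n)}$ is finite, the $\epsilon^0$ term of that equation is $\partial_L^{\,n-k}X^{(n)}|_{\epsilon=0}=0$, which proves the lemma.

We will apply it to combinations of entries of $\tilde\rho$ in which $F$ cancels, multiplied by $N/(f\Phi)$. Since $f\Phi=H_-^2\,\tilde j\,\tilde s$, the soft function also cancels in these ratios.

*Tree-level input.* Consider $t\to Wbg$. Set

$$r=\frac{P^-}{P^+},\quad q=\frac{P^+}{m},\quad z=\frac{p_g^+}{P^+},\quad \bar z=1-z,\quad D=z+\bar zr.$$

As $\tau\to0$, we have $q\to y$ and $r\simeq\tau/y^2$. In the gauge $\varepsilon^0=0$, the two diagrams give, in two-component notation,

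$$b^\dagger\left[\frac{(\varepsilon^*\!\cdot\bar\sigma)(P\cdot\sigma)\,\bar\sigma^\mu}{P^2}+\frac{\bar\sigma^\mu\,(p_g\cdot\sigma)(\varepsilon^*\!\cdot\bar\sigma)}{2p_t\cdot p_g}\right]t\ \propto\ V\bar\sigma^\mu T\,t .$$

At zero azimuth, $b^\dagger=(\sqrt{zP^-},\sqrt{\bar zP^+})$. The spinor with spin along the gluon momentum is $(\sqrt{zP^+},\sqrt{\bar zP^-})$. For a gluon of positive helicity this gives

$$V=\frac{(\sqrt{zr},\ \sqrt{\bar z})}{D},\qquad T=\begin{pmatrix}\sqrt{z\bar z}\,(1-r-qr)&-q\bar z\,r^{3/2}\\ qz\sqrt r&\sqrt{z\bar z}\,(1-r+qr)\end{pmatrix}. \tag{4}$$

For negative helicity it gives

$$V=\frac{(-\sqrt{\bar z}\,r^{3/2},\ \sqrt z)}{D},\qquad T=1. \tag{5}$$

In this normalization the Born amplitude has $V=(0,1)$ and $T=1$. The emission measure at small $\tau$ is $2C_Fa\,dz\,d\tau/\tau$. We fix the phases of the $W$ polarization vectors so that

$$\mathcal M_{-,s}=\sqrt2\,V_2T_{1s},\qquad \mathcal M_{+,s}=\sqrt2\,V_1T_{2s},$$

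$$\mathcal M_{0,s}=\frac{(1-qr)V_2T_{2s}-(1-q)V_1T_{1s}}{\sqrt x},$$

where $s=1,2$ stands for $\uparrow,\downarrow$.

At order $\sqrt r$, the only amplitudes outside the block $h=-1/2$ are

$$\mathcal M_{+,\downarrow}=\sqrt{2r\bar z},\qquad \mathcal M_{0,\uparrow}=\eta_0\sqrt{2r\bar z},\qquad \eta_0=\frac{1-2x}{\sqrt{2x}}. \tag{6}$$

The factor $\sqrt{\bar z}$ is the normalization of the quark spinor. The two tree-level coefficients of $O_1$ with $h=+1/2$ are therefore independent of $z$, and the coefficient with $h=-3/2$ vanishes. These properties also hold in $4-2\epsilon$ dimensions, where both diagrams give the single collinear structure $\bar\chi\,\gamma_\perp\!\cdot\!\mathcal A_\perp$.

Dividing the coefficients of $O_1$ by $H_-$, we obtain functions $c_+(z)=1+O(a)$ and $c_0(z)=\eta_0+O(a)$. The block $h=+1/2$ takes the form

$$\frac{N\tilde\rho_{AB}}{f\Phi}=\int dz\,dz'\,c_A(z)\,\mathcal J(z,z')\,c_B(z'),\qquad \mathcal J=2C_Fa\,\bar z\,\delta(z-z')+O(a^2). \tag{7}$$

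Here $\mathcal J$ is the collinear correlator of $O_1$ divided by $\tilde j$.

*All-order relations.* Define

$$\xi=\frac{H_-}{H_0}=\sqrt{2x}\;\frac{C_1}{C_1+\frac y2C_2+C_3}.$$

The $C_i$ are the usual LP matching coefficients of the structures $\gamma^\mu$, $v^\mu$ and $n^\mu$, with $v=p_t/m$ and $n=(1,0,0,1)$. They are known to three loops [6]. Their infrared poles form a common factor, so $\xi$ is finite. Also let $\eta=\eta_0+a\eta_1$, with $\eta_1$ any constant for now.

Up to $O(N^{-2})$, and to all orders in $a$, the following relations hold:

$$\tilde t_+=0,\qquad 2\xi\,\tilde u_I=\tilde u_-+\xi^2\tilde u_0, \tag{8}$$

$$\tilde t_-=\frac{\Phi}{N}\,\mathcal P_3, \tag{9}$$

$$\tilde w_I-\eta\,\tilde w_+=\frac{\Phi}{N}\,\mathcal P_2,\qquad \tilde w_0-2\eta\,\tilde w_I+\eta^2\tilde w_+=\frac{\Phi}{N}\,\mathcal P_3, \tag{10}$$

$$\tilde u_--\xi^2\tilde u_0=\frac{f\Phi}{N}\,\mathcal P_1,\qquad\text{with }\ \mathcal P_1=6C_Fy\,a+O(a^2), \tag{11}$$

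$$\tilde w_+=\frac{f\Phi}{N}\left[\frac N4\,\frac{C_L^{\rm DIS}(N)}{C_2^{\rm DIS}(N)}+\mathcal P_2\right]. \tag{12}$$

In Eq. (12), $C^{\rm DIS}_{L,2}$ are the non-singlet coefficient functions of deep-inelastic scattering (DIS) at large Mellin moment $N$, for photon virtuality $(my)^2$.

Equation (8) follows by substituting Eq. (3).

For Eq. (9), the $h=-3/2$ coefficient of $O_1$ vanishes at tree level. Both the amplitude and its conjugate therefore need a hard loop, and the lemma applies with $k=2$.

For Eq. (10), insert Eq. (7). The two combinations contain one and two factors of $c_0-\eta c_+=O(a)$, respectively. The lemma applies with $k=1$ and $k=2$.

For Eq. (11), the left side equals $2H_-\tilde s\,(\Delta_--\xi\Delta_0)$, so the lemma applies with $k=0$. To find the first coefficient we use Eqs. (4) and (5). For positive and negative gluon helicity, respectively,

$$\frac{\mathcal M_{-,\uparrow}}{\sqrt2}\simeq\frac{\bar z}{\sqrt z},\ \ \frac1{\sqrt z};\qquad \frac{\mathcal M_{-,\uparrow}-\sqrt{2x}\,\mathcal M_{0,\downarrow}}{\sqrt2}\simeq-\frac{yr\bar z}{\sqrt z},\ \ \frac{yr}{\sqrt z}.$$

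Their interference is $2yr\int_0^1dz\,(1-\bar z^2)/z=3yr$. Multiplying by the emission measure gives the stated coefficient.

For Eq. (12), we use the large-$N$ factorization of $F_L$ [10]. In the Breit frame, a left-handed quark absorbing a longitudinal photon produces a jet with $h=+1/2$. The leading operator is therefore $O_1$. The soft and parton-distribution factors cancel against those of $F_2$, so $NC_L^{\rm DIS}/C_2^{\rm DIS}$ has the form of Eq. (7) with the same $\mathcal J$.

The tree-level DIS coefficient is again independent of $z$, since the one-loop longitudinal cross section is proportional to the fraction $\bar z$ of the outgoing quark [12]. Its normalization is fixed by $NC_L^{\rm DIS}=4C_Fa+O(a^2)$. All terms without a hard loop thus cancel between $N\tilde w_+/(f\Phi)$ and $NC_L^{\rm DIS}/(4C_2^{\rm DIS})$. The lemma with $k=1$ completes the derivation.

**Polarized rates at N³LO.** Through order $a^3$, a series $\mathcal P_3$ is just a constant. The first relation in Eq. (10) still allows terms $a^2$ and $a^3L$, which we now fix.

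For this step we use renormalized coefficients, and write

$$c_0(z)-\eta_0c_+(z)=a\,e(z)+O(a^2),\qquad \frac{dc_A}{d\ln\mu^2}=-a\,\gamma\,c_A+O(a^2).$$

The function $e(z)$ is a combination of the one-loop coefficients of $O_1$, published in Ref. [13]. It is independent of $\mu$ and at most logarithmic at the endpoints. The integral operator $\gamma$ is the one-loop anomalous dimension of $O_1$ relative to that of $O_0$, published in Ref. [14].

Define the average $\langle g\rangle=2\int_0^1dz\,\bar z\,g(z)$, and choose

$$\eta_1=\langle e\rangle,\qquad \hat e=e-\eta_1,\qquad \kappa=\langle\gamma\hat e\rangle+\langle\hat e\,(\gamma1)\rangle, \tag{13}$$

where $\gamma1$ is $\gamma$ applied to the constant function.

We evaluate Eq. (7) at $\mu^2=(my)^2e^{-L}$, where $\mathcal J$ contains no logarithm. Evolution to this scale replaces $c_A$ by $c_A+aL\,\gamma c_A$ and the coupling in $\mathcal J$ by $a(1+\beta_0aL)$. Since $\langle\hat e\rangle=0$, both the $a^2$ term and the $\beta_0$ term drop out of $\tilde w_I-\eta\tilde w_+$. What remains is

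$$\tilde w_I-\eta\,\tilde w_+=\frac{fC_F}{N}\,a^3\,(\kappa L+\text{const})+O(a^4). \tag{14}$$

Equations (1), (8)–(10) and (14) can now be solved for all eight entries. With $\Lambda=fC_F\kappa\,a^3\ell/y^2$, define a matrix $\hat\rho$ by

$$\hat t_\pm=0,\qquad \hat w_+=R_+,\qquad \hat w_I=\eta R_++\Lambda,\qquad \hat w_0=\eta^2R_++2\eta\Lambda,$$

$$\hat u_-=R_-,\qquad \hat u_0=R_0-\hat w_0,\qquad \hat u_I=\frac{R_-+\xi^2\hat u_0}{2\xi}. \tag{15}$$

Through N³LO we have then shown that

$$\boxed{\ \rho_{AB}(\tau)-\hat\rho_{AB}(\tau)=a^3K_{AB}(x)+O(\tau\ln^k\tau)\ } \tag{16}$$

with $K_{AB}$ independent of $\tau$. Thus $\hat\rho$ reproduces the $\delta(\tau)$ term, all plus distributions, and all five NLP logarithms $a^3\ell^5,\dots,a^3\ell$ of every structure function. The three highest of these logarithms are already correct with $\eta=\eta_0$ and $\Lambda=0$.

Any observable $\Sigma$ of the leptons, for any top polarization and lepton cuts, is an integral of $\rho_{AB}$ against a bounded weight $\mathcal W_{AB}(\tau)$. Equation (16) gives the N³LO slicing formula

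$$\Sigma=\int_0^{\tau_{\max}}\!\!d\tau\,\mathcal W\cdot\hat\rho+\int_{\tau_0}^{\tau_{\max}}\!\!d\tau\,\mathcal W\cdot(\rho-\hat\rho)+O(a^3\tau_0)+O(\tau_0^2\ln^k\tau_0), \tag{17}$$

where $\tau_{\max}=(1-\sqrt x)^2$. The first integral contains only published ingredients. In the second, $\rho$ is needed only for $\tau>\tau_0$, where it is an NNLO calculation of $t\to Wb+\text{jet}$.

The error linear in $\tau_0$ has no logarithm. It is therefore parametrically smaller than the $\tau_0\ln^3\tau_0$ error of LP slicing at NNLO. At NNLO itself, Eq. (17) has no error linear in $\tau_0$.

**Differential distributions.** The same relations give explicit terms beyond N³LO. The known fixed-order DIS results [15] are

$$C_2^{\rm DIS}=1+C_Fa\,[2L^2+3L+O(1)]+O(a^2),$$

$$C_L^{\rm DIS}=\frac{4C_Fa}{N}\Big\{1+a\big[2C_FL^2+\big(\beta_0-C_F+4(1-\zeta_2)(C_A-2C_F)\big)L+O(1)\big]+O(a^2)\Big\}.$$

We do not use the all-order conjecture of Ref. [15].

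By the lemma, the bracket in Eq. (12) is of type $\mathcal P_1$. Its terms of order $a^2L^0$ and of order $a^3$ and higher, multiplied by $\Phi$, contribute at most $a^nL^{2n-4}$. The two highest logarithms therefore follow from Eq. (2) and the expressions above. For the right-handed $W$ spectrum at $\tau\to0$ we obtain

$$R_+(\tau)=\frac{fC_Fa}{y^2}\,e^{-2C_Fa\ell^2}\left[1+b\,a\ell-2\beta_0C_Fa^2\ell^3\right],$$

$$b=\beta_0+3C_F+4(1-\zeta_2)(C_A-2C_F). \tag{18}$$

This gives the exact coefficients of $a^n\ell^{2n-2}$ and $a^n\ell^{2n-3}$ for every $n$, in full color and with full dependence on $m_W$. The N⁴LO term is

$$R_+\big|_{a^4}=\frac{fC_F^3}{y^2}\left[-\frac43C_F\,\ell^6+2(b+2\beta_0)\,\ell^5+O(\ell^4)\right].$$

For three colors and $n_f=5$ this becomes

$$R_+\big|_{a^4}=\frac{2x}{(1+2x)(1-x)^2}\left[-\frac{1024}{243}\,\ell^6+\left(\frac{10880}{81}-\frac{256\pi^2}{243}\right)\ell^5+O(\ell^4)\right]. \tag{19}$$

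By Eqs. (8)–(10), the spin-dependent entries obey

$$w_+=R_+,\qquad w_I=\eta_0R_+,\qquad w_0=\eta_0^2R_+,\qquad t_\pm=0$$

to the same accuracy, at every order.

For the two dominant helicities, combine Eq. (11) with $\xi^2w_0\simeq(1-2x)^2R_+$. This gives

$$R_--\xi^2R_0=\frac{fC_Fa}{y^2}\,(5-2x-4x^2)\,e^{-2C_Fa\ell^2}+O(a^n\ell^{2n-3}). \tag{20}$$

All singular terms cancel in this combination, and so does the highest NLP logarithm $a^n\ell^{2n-1}$. Its leading N⁴LO term is $-\frac43C_F^4\,f\,(5-2x-4x^2)\,a^4\ell^6/y^2$.

**Conclusions.** We have shown that, through NLP and to all orders in QCD, the subleading soft corrections to top-quark decay are independent of the top spin and the $W$ helicity. This extends the spin-dependent structure functions from NNLO to N³LO in all their singular and NLP-logarithmic terms. It removes the logarithms from the leading cutoff error of N³LO slicing for lepton observables. It also gives explicit N⁴LO and all-order terms in the $W$ helicity spectra.

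The result has limits. We have not computed the complete polarized N³LO rates at finite $\tau$, or the N⁴LO width. The spin-independent NLP function $F$ is taken from Ref. [3] and is not determined beyond N³LO. The quantities $\eta_1$ and $\kappa$ are given as integrals of published one-loop functions, which we have not evaluated. Observables that resolve the hadronic system have further cutoff effects that are not covered here. No numerical comparison with Refs. [3,5] has been made, but Eqs. (8)–(11), (18) and (20) can be tested directly against their series expansions.

**References**

[1] J. Gao, C. S. Li and H. X. Zhu, Phys. Rev. Lett. 110, 042001 (2013), arXiv:1210.2808.

[2] M. Brucherseifer, F. Caola and K. Melnikov, JHEP 04 (2013) 059.

[3] L. Chen, X. Chen, X. Guan and Y.-Q. Ma, arXiv:2309.01937 and arXiv:2602.11879.

[4] M. Fischer, S. Groote, J. G. Körner and M. C. Mauser, Phys. Rev. D 65, 054036 (2002).

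[5] L. Chen, Z.-G. Si and G. Xu, arXiv:2612.24399; A. Czarnecki, S. Groote, J. G. Körner and J. H. Piclum, arXiv:1803.03658.

[6] M. Fael, T. Huber, F. Lange, J. Müller, K. Schönwald and M. Steinhauser, arXiv:2406.08182.

[7] *Two-loop QCD helicity amplitudes for jet radiation in top-quark decay*, arXiv:2612.17092.

[8] K. S. M. Lee and I. W. Stewart, hep-ph/0409045; S. W. Bosch, M. Neubert and G. Paz, hep-ph/0409115; M. Beneke, F. Campanario, T. Mannel and B. D. Pecjak, hep-ph/0411395; G. Paz, arXiv:0903.3377.

[9] A. Vogt, arXiv:1005.1606; A. A. Almasy, G. Soar and A. Vogt, arXiv:1012.3352; I. Moult, L. Rothen, I. W. Stewart, F. J. Tackmann and H. X. Zhu, arXiv:1612.00450.

[10] R. Akhoury, M. G. Sotiropoulos and G. Sterman, Phys. Rev. Lett. 81, 3819 (1998); R. Akhoury and M. G. Sotiropoulos, hep-ph/0304131.

[11] G. P. Korchemsky and G. Sterman, Phys. Lett. B 340, 96 (1994); T. Becher and M. Neubert, hep-ph/0512208 and hep-ph/0603140.

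[12] G. Altarelli, R. K. Ellis, G. Martinelli and S.-Y. Pi, Nucl. Phys. B 160, 301 (1979).

[13] M. Beneke, Y. Kiyo and D. Yang, hep-ph/0402241; T. Becher and R. J. Hill, hep-ph/0408344.

[14] R. J. Hill, T. Becher, S. J. Lee and M. Neubert, hep-ph/0404217; M. Beneke and D. Yang, hep-ph/0508250.

[15] S. Moch and A. Vogt, arXiv:0902.2342, and references therein.
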